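\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\MC}{\mathcal C}
\newcommand{\MD}{\mathcal D}
\newcommand{\MH}{\mathcal H}
\newcommand{\MK}{\mathcal K}
\newcommand{\ML}{\mathcal L}
\newcommand{\MS}{\mathcal S}
\newcommand{\MV}{\mathcal V}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\Weak}{\mathbf{Weak}}
\newcommand{\conv}{\overline{\mathrm{co}}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ve}{\varepsilon}
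\newcommand{\hd}{\hat d}
\newcommand{\dV}{d^{\MV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}

\title[The Submartingale Problem in Arbitrary Domains]{On the Submartingale Problem for Reflected Diffusions in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reflected diffusion can be specified by a stochastic differential equation with reflection or by a submartingale problem. Kang and Ramanan proved the two equivalent for uniformly elliptic diffusions in piecewise $\MC^2$ domains, under a generalized completely-$\MS$ condition that forces the process to be a semimartingale. We determine the relation between the two without any of these hypotheses. For every domain, every closed field $d$ of reflection cones and all locally bounded measurable coefficients, the solutions of a submartingale problem with a locally uniform oblique derivative condition are exactly the laws of weak solutions for a canonical enlargement $\hd$ of $d$. Equivalence for all coefficients holds if and only if $\hd=d$, and we describe $\hd$ geometrically. For the test functions of Kang and Ramanan we also obtain a necessary and sufficient condition, and we extend their theorem to degenerate diffusions and to diffusions that are not semimartingales.
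\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $G\subset\R^J$ be a domain with a cone $d(x)$ of admissible directions attached to each boundary point. There are two standard ways to say that a process $Z$ diffuses in $\bar G$ with generator $\ML$ and is pushed in these directions at the boundary. One may ask that $Z$ solve a stochastic differential equation with reflection (SDER). If this equation is formulated through the extended Skorokhod problem of Ramanan \cite{Ram}, then $Z$ need not be a semimartingale. Alternatively, following Stroock and Varadhan \cite{SV}, one may ask that $f(Z)-\int\ML f(Z)\,dt$ be a submartingale for test functions $f$ that increase along $d$. The first description gives access to pathwise methods. The second is suited to limit theorems \cite{AB} and to stationary distributions \cite{KR14}.

Kang and Ramanan \cite[Theorem 1]{KR} proved that one problem is well posed if and only if the other is, under three hypotheses. The domain is piecewise $\MC^2$ with continuous reflection on each face. The diffusion coefficient is uniformly elliptic. Finally, the set $\MV$ of boundary points at which a generalized completely-$\MS$ condition fails is empty. When $\MV\neq\emptyset$ their test functions are constant near $\MV$, and their construction of a weak solution stops at the first visit to $\MV$ \cite[Theorem 3]{KR}. They point out that the equivalence can then fail, and that the choice of test functions is delicate when $\MV$ has a complicated geometry. They defer this case to a sequel which, to our knowledge, has not appeared.

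Past the first visit to $\MV$, the results known to us that lead from the submartingale problem to the SDER concern the Brownian motion in a planar wedge of Varadhan and Williams \cite{VW}. See \cite{Ram} for the parameter $\alpha=1$, and Lakner, Reed and Zwart \cite{LRZ} for $1<\alpha<2$. In the semimartingale setting, Costantini and Kurtz \cite[Theorem 6.12]{CK} identified weak solutions in piecewise smooth domains with the natural solutions of a constrained martingale problem. There a boundary measure is part of the solution, whereas in a submartingale problem the pushing term has to be constructed.

In this paper we remove all three hypotheses. We call a test function \emph{stable} if it increases along $d(x)$ throughout a neighborhood of $x$, for every $x$. Our main result, Theorem \ref{th:main}, holds for all domains, all cone fields and all locally bounded measurable coefficients. It says that the submartingale problem with stable test functions has the same solutions as the SDER for a canonical field $\hd\supset d$. It therefore describes the original SDER for all coefficients exactly when $\hd=d$. Theorem \ref{th:chains} computes $\hd$. It shows, for instance, that $\hd=d$ for every polyhedral problem whose extended Skorokhod map is Lipschitz, whatever the shape of $\MV$.

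Theorems \ref{th:sharp} and \ref{th:inward} concern the test functions of \cite{KR} themselves. They show that the corresponding problem describes, for all time, the SDER in which every direction is allowed on $\MV$, and they give the exact geometric condition for this. They also show that the theorem of \cite{KR} holds with $\MV\ne\emptyset$ provided the cones on $\MV$ contain the directions that point into the domain. Without such a condition both implications of that theorem are false (Examples \ref{ex:gps} and \ref{ex:pinch}).

The proof in \cite{KR} builds a Brownian motion from the motion in the interior, and then studies the boundary terms through an integral representation. We argue differently. Test functions can be composed with increasing functions whose second derivative is large and of either sign, and this determines all quadratic variations at once, on the boundary as well as inside. Stable test functions can also be translated, and this yields enough test functions that are locally linear. Lastly, we produce test functions by mollifying indicators of sets that are invariant under pushing.

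The link between such invariant sets and Lyapunov functions is due to Conley \cite{Con}. It was developed for cone fields by Bernard and Suhr \cite{BS}, whose cones either contain no line or are the whole space. The deterministic part of Theorem \ref{th:sharp}, namely the equivalence of (b), (c) and (e), is a variant of their results and of a lemma of Sullivan \cite{Sul}. We prove the form that we need.

\subsection{Outline of the Paper}

Section \ref{sec:back} defines the two problems and the geometric objects involved. Section \ref{sec:main} states the four theorems, with corollaries and examples. The theorems are proved in Sections \ref{sec:p1}--\ref{sec:p4}. Two technical points are treated in the appendices.

\subsection{Common Notation}

We write $B_r(x)$ for the open ball, $\ind_A$ for an indicator, $\conv\,A$ for the closed convex hull, $\ri A$ for the relative interior and $e_1,\dots,e_J$ for the standard basis. The dual of $C\subset\R^J$ is $C^*\doteq\{p:\lan p,v\ran\ge0\text{ for all }v\in C\}$. For a convex cone, $C^{**}=\bar C$ and $\ri\bar C=\ri C$. Moreover $p+\ve q\in\ri C$ whenever $p\in\bar C$, $q\in\ri C$ and $\ve>0$; see \cite[Sections 6 and 14]{Roc}. A closed convex cone $C$ is \emph{pointed} if it contains no line. In that case $C^*$ has nonempty interior, which consists of the vectors that are strictly positive on $C\setminus\{0\}$.

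Let $\MC$ be the space of continuous paths $[0,\infty)\to\R^J$, with its canonical filtration. Let $\MD\doteq\MC^2_c(\R^J)\oplus\R$ be the space of $\MC^2$ functions that are constant outside a compact set.

\section{Characterizations of Reflected Diffusions}\label{sec:back}

Throughout, $G$ is a nonempty open subset of $\R^J$. A \emph{cone field} assigns to each $x\in\R^J$ a closed convex cone $d(x)$, equal to $\{0\}$ for $x\notin\partial G$, in such a way that $\{(x,v):v\in d(x)\}$ is closed. The coefficients $b:\R^J\to\R^J$ and $\sigma:\R^J\to\R^{J\times N}$ are Borel measurable and locally bounded, and
\[
\ML f\doteq\lan b,\nabla f\ran+\tfrac12\operatorname{tr}(\sigma\sigma^TD^2f).
\]
There are no other standing assumptions.

\subsection{Stochastic Differential Equations with Reflection}

\begin{definition}[{\bf Weak Solution}]
A weak solution from $z\in\bar G$ for the cone field $d$ consists of a filtered probability space carrying an $N$-dimensional Brownian motion $W$ and a continuous adapted $\bar G$-valued process $Z$ with $Z(0)=z$, such that the processes
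\begin{equation}\label{XY}
X(t)\doteq z+\int_0^tb(Z(u))\,du+\int_0^t\sigma(Z(u))\,dW(u),\qquad Y\doteq Z-X,
\end{equation}
almost surely satisfy
\begin{equation}\label{hull}
Y(t)-Y(s)\in\conv\bigcup_{u\in[s,t]}d(Z(u)),\qquad 0\le s<t.
\end{equation}
The set of laws of such processes $Z$ is denoted by $\Weak_z(d)$.
\end{definition}

Condition \eqref{hull} says that $(Z,Y)$ solves the extended Skorokhod problem (ESP) for $X$. We refer once to the ESP for c\`adl\`ag paths \cite[Definition 1.2]{Ram}. There the union is taken over $(s,t]$, and a jump of $Y$ at time $t$ must lie in $d(Z(t))$. We say that the \emph{extended Skorokhod map is Lipschitz} if there is $K<\infty$ such that $\sup_{[0,1]}|Z-Z'|\le K\sup_{[0,1]}|X-X'|$ for any two deterministic c\`adl\`ag solutions.

\subsection{The Submartingale Problem}

\begin{definition}[{\bf Submartingale Problem}]
For $\MK\subset\MD$ and $z\in\bar G$, let $\Sub_z(\MK)$ be the set of probability measures on $\MC$ under which the canonical process $Z$ starts at $z$, stays in $\bar G$, and makes
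\[
S^f(t)\doteq f(Z(t))-f(z)-\int_0^t\ML f(Z(u))\,du
\]
a submartingale for every $f\in\MK$.
\end{definition}

Occupation conditions are recorded separately. If $\mathbf P$ is a set of laws and $F$ is closed, then $\mathbf P[F]$ consists of the laws in $\mathbf P$ under which $\int_0^\infty\ind_F(Z(u))\,du=0$ almost surely. A problem is \emph{well posed} if it has exactly one solution from each $z\in\bar G$. Measurability in $z$, which \cite{KR} requires of the submartingale problem, is then automatic (Appendix \ref{ap:meas}).

For a closed set $\MV\subset\partial G$, the test functions of \cite{KR} are
\[
\MH\doteq\left\{f\in\MD:\begin{array}{l}f\text{ is constant near each point of }\MV,\\ \lan\nabla f(x),v\ran\ge0\text{ for }x\in\partial G,\ v\in d(x)\end{array}\right\}.
\]
The two problems compared there are $\Sub_z(\MH)[\MV]$ and $\Weak_z(d)[\partial G]$. We write $\dV$ for the cone field equal to $\R^J$ on $\MV$ and to $d$ elsewhere.

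\begin{definition}[{\bf Stable Test Functions}]
A function $f\in\MD$ is \emph{$\delta$-stable} for $d$ if
\[
\lan\nabla f(y),v\ran\ge0\quad\text{whenever }v\in d(x)\text{ and }|y-x|<\delta.
\]
Let $\MS(d)$ be the set of functions that are $\delta$-stable for some $\delta>0$, and put
\[
\hd(x)\doteq\{\nabla f(x):f\in\MS(d)\}^*.
\]
\end{definition}

Near $x$, a stable function is constant in the direction of every line contained in $d(x)$. In particular $\MS(\dV)\subset\MH$. We also need the cones
\[
d_\delta(x)\doteq\conv\bigcup_{y\in B_\delta(x)}d(y),\qquad d_{0+}(x)\doteq\bigcap_{\delta>0}d_\delta(x).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $f_1,\dots,f_k\in\MS(d)$ and $\Psi\in\MC^2(\R^k)$ has nonnegative first partial derivatives, then $\Psi(f_1,\dots,f_k)\in\MS(d)$.
\item $\hd$ is a cone field, $d\subset d_{0+}\subset\hd$, and $\{\nabla f(x):f\in\MS(d)\}$ is a convex cone with closure $\hd(x)^*$.
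\item A function that is $\delta$-stable for $d$ is $\delta$-stable for $\hd$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the chain rule, and the last claim of (2) follows from it. The graph of $\hd$ is closed because gradients are continuous. Functions with compact support disjoint from $\partial G$ are stable, so $\hd=\{0\}$ off $\partial G$. If $f$ is $\delta$-stable then $\nabla f(x)\in d_\delta(x)^*$, so $d_{0+}\subset\hd$.

For (3), let $v\in\hd(x)$ and $|h|<\delta$. The translate $f(\cdot+h)$ is $(\delta-|h|)$-stable for $d$. Hence $\lan\nabla f(x+h),v\ran\ge0$ by the definition of $\hd(x)$.
\end{proof}

\begin{remark}\label{rem:const}
Take $b\equiv-v$ and $\sigma\equiv0$, and consider the constant path at $x\in\bar G$. Then $Y(t)=tv$ and $S^f(t)=t\lan\nabla f(x),v\ran$. So its law belongs to $\Weak_x(d)$ if and only if $v\in d(x)$, and to $\Sub_x(\MK)$ if and only if $v\in\{\nabla f(x):f\in\MK\}^*$.
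\end{remark}

\subsection{Geometry of the Directions of Reflection}

A $\MC^1$ function $f$ is \emph{strict at $x$} if $\lan\nabla f(x),v\ran>0$ for all $v\in d(x)\setminus\{0\}$.

\begin{lemma}\label{lem:strict}
If $f$ is strict at each point of a compact set $K$, then there are $c,\delta>0$ such that $\lan\nabla f(y),v\ran\ge c|v|$ whenever $\dist(y,K)<\delta$ and $v\in d_\delta(y)$.
\end{lemma}

\begin{proof}
For fixed $y$ the inequality defines a closed convex cone. So if the lemma fails, there are $x_n,y_n\to x\in K$ and unit vectors $v_n\in d(x_n)$ with $\limsup\lan\nabla f(y_n),v_n\ran\le0$. A limit point of $(v_n)$ lies in $d(x)$ and contradicts strictness.
\end{proof}

Applying the lemma to linear functions shows that $d_{0+}(x)=d(x)$ when $d(x)$ is pointed. The same identity is clear when $d(y)\subset d(x)$ for all $y$ near $x$. In control theory this identity is known as property (Q) \cite{Ces}.

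\begin{definition}[{\bf Chains}]
A \emph{$\delta$-chain} from $x$ is a finite sequence $x=y_0,\dots,y_n$, $n\ge0$, each of whose steps is of one of two kinds:
\begin{itemize}
\item a \emph{push}: $|y_k-y_{k-1}|<\delta$, and $y_k-y_{k-1}\in d(x_k)$ for some $x_k\in B_\delta(y_{k-1})$;
\item a \emph{passage through infinity}: $|y_{k-1}|>1/\delta$ and $|y_k|>1/\delta$.
\end{itemize}
Let $R_\delta(x)$ be the set of endpoints of such chains. The point $x$ is \emph{recurrent} for $d$ if there is $r>0$ such that, for every $\delta>0$, some $\delta$-chain from $x$ leaves $B_r(x)$ and ends in $B_\delta(x)$.
\end{definition}

Steps of the second kind are present because test functions are constant near infinity.

For $x\in\partial G$, the tangent cone $T(x)$ is the closed cone of all limits of $(x_n-x)/h_n$ with $x_n\in\partial G$ and $h_n\downarrow0$. We call $G$ \emph{piecewise $\MC^1$} if it is a finite intersection of domains $G^i$ with $\MC^1$ boundaries. Then $n(x)$ denotes the cone generated by the inward normals of those $G^i$ with $x\in\partial G^i$, and $\lan n,w\ran\ge0$ for $n\in n(x)$ and $w\in T(x)$. The generalized completely-$\MS$ condition of \cite{KR} at $x$ is:
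\begin{equation}\label{CS}
\text{some }n\in n(x)\text{ satisfies }\lan n,v\ran>0\text{ for all }v\in d(x)\setminus\{0\}.
\end{equation}
It implies that $d(x)$ is pointed and that $T(x)\cap(-d(x))=\{0\}$. In \cite{KR}, $\MV$ is the set where \eqref{CS} fails. We pass to its closure if necessary.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{th:main}
For every open set $G$, every cone field $d$, all coefficients $b,\sigma$ and every $z\in\bar G$,
\[
\Sub_z(\MS(d))=\Weak_z(\hd).
\]
The identity $\Sub_z(\MS(d))=\Weak_z(d)$ holds for all $b,\sigma,z$ if and only if $\hd=d$.
\end{theorem}

Since the sets of solutions coincide, existence and uniqueness transfer separately, and any occupation condition may be imposed on both sides. The next result identifies $\hd$.

\begin{theorem}\label{th:chains}
Let $d$ be a cone field and $x\in\partial G$.
\begin{enumerate}
\item $v\in\hd(x)$ if and only if, for every $\delta>0$, we have $x+tv\in\overline{R_\delta(x)}$ for all small $t>0$.
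\item If $x$ is not recurrent, then $\hd(x)=d_{0+}(x)$.
\item The point $x$ is not recurrent if $T(x)\cap(-d_{0+}(x))=\{0\}$, or if the extended Skorokhod map is Lipschitz.
\end{enumerate}
\end{theorem}

The following is immediate from the two theorems.

\begin{corollary}\label{cor:poly}
Suppose that each $x$ has a neighborhood on which $d(\cdot)\subset d(x)$, as in a polyhedron with constant reflection on each face. If the extended Skorokhod map is Lipschitz, then $\Sub_z(\MS(d))=\Weak_z(d)$ for all $b,\sigma,z$.
\end{corollary}

We now turn to the class $\MH$.

\begin{theorem}\label{th:sharp}
Let $\MV\subset\partial G$ be closed, and let $d(x)$ be pointed for $x\notin\MV$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sub_z(\MH)=\Weak_z(\dV)$ for all $b,\sigma,z$.
\item[(b)] No point of $\partial G\setminus\MV$ is recurrent for $\dV$.
\item[(c)] For each $x\in\partial G\setminus\MV$, some $f\in\MH$ is strict at $x$.
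\end{enumerate}
They hold if $T(x)\cap(-d(x))=\{0\}$ for all $x\in\partial G\setminus\MV$. When $\MV=\emptyset$ they are also equivalent to
\begin{enumerate}
\item[(d)] Some class $\MK\subset\MD$ satisfies $\Sub_z(\MK)=\Weak_z(d)$ for all $b,\sigma,z$.
\end{enumerate}
When $\MV=\emptyset$ and $G$ is bounded, they are also equivalent to
\begin{enumerate}
\item[(e)] Every Lipschitz curve $\gamma:[0,\infty)\to\partial G$ with $\gamma'\in d(\gamma)$ almost everywhere has finite length.
\end{enumerate}
\end{theorem}

To return from $\dV$ to $d$ we use the following \emph{inward condition}: for every compact set $K$ there is $r>0$ such that
\begin{equation}\label{inward}
\bar G\cap B_r(x)\subset x+d(x)\qquad\text{for all }x\in\MV\cap K.
\end{equation}

\begin{theorem}\label{th:inward}
Let $\MV$ and $d$ be as in Theorem \ref{th:sharp}, and suppose that (a)--(c) hold.
\begin{enumerate}
\item Under the inward condition, $\Sub_z(\MH)[\MV]=\Weak_z(d)[\MV]$ for all $b,\sigma,z$. If $G$ is convex, the inward condition is also necessary for this.
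\item If at each $x\in\partial G\setminus\MV$ the range of $\sigma(x)$ is not contained in $T(x)$, then $\Weak_z(d)[\MV]=\Weak_z(d)[\partial G]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:KR}
Let $G$ be piecewise $\MC^1$ and let $\MV\subset\partial G$ be closed. Suppose that at each $x\in\partial G\setminus\MV$ condition \eqref{CS} holds and $\sigma(x)^Tn\ne0$ for some $n\in n(x)$. Then
\[
\Sub_z(\MH)[\MV]=\Weak_z(\dV)[\partial G],\qquad z\in\bar G.
\]
Under the inward condition both sides equal $\Weak_z(d)[\partial G]$. In that case the submartingale problem of \cite{KR} is well posed if and only if the SDER of \cite{KR} is.
\end{corollary}

\begin{proof}
Condition \eqref{CS} gives (a)--(c). If $\sigma(x)^Tn\neq0$, then $\lan n,\sigma(x)\xi\ran<0$ for some $\xi$, so $\sigma(x)\xi\notin T(x)$. Now apply Theorem \ref{th:inward}, first to $\dV$, which has the same class $\MH$ and satisfies the inward condition, and then to $d$.
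\end{proof}

Theorem 1 of \cite{KR} is contained in the case where $\MV=\emptyset$, $G$ is piecewise $\MC^2$ and $\sigma\sigma^T$ is uniformly elliptic. The next two examples show that each of its implications fails if the hypothesis $\MV=\emptyset$ is simply deleted. In both, $b=0$ and $\sigma$ is the identity.

\begin{example}\label{ex:gps}
Let $G=(0,\infty)^J$ with $J\ge2$, and let $\rho\in G$ satisfy $\sum_i\rho_i=1$. For $x\in\partial G\setminus\{0\}$, let $d(x)$ be generated by the vectors $e_i-\rho$ with $x_i=0$. Let $d(0)=\{v:\sum_iv_i\ge0\}$. This is the generalized processor sharing model, whose SDER has a pathwise unique strong solution \cite[Theorem 1.4]{Ram}, and hence a unique law. The solution spends no time at $0$, since $\sum_iZ_i$ is a semimartingale with quadratic variation $Jt$. Condition \eqref{CS} holds for $x\ne0$ with $n=\sum_{i:x_i=0}e_i$, and the inward condition holds on $\MV=\{0\}$. By Theorem \ref{th:inward}, the submartingale problem of \cite{KR} is well posed.

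Now replace $d(0)$ by the cone generated by all the vectors $e_i-\rho$, which is the hyperplane $\{\sum_iv_i=0\}$. The data are then piecewise $\MC^2$ with continuous reflection in the sense of \cite{KR}, and the submartingale problem is unchanged. But the SDER has no solution from $0$, because $\sum_iZ_i=\sum_iW_i$ cannot stay nonnegative. For $J=2$ this is the wedge with $\alpha=1$; compare the necessary condition in \cite{LRZ} for $1<\alpha<2$.
\end{example}

\begin{example}\label{ex:pinch}
Let $h\ge0$ be a smooth function on $\R^2$ that vanishes exactly on $[-1,1]\times\{0\}$. Let $G=\{x\in\R^3:|x_1|<h(x_2,x_3)\}$, with reflection $e_1$ on the face $x_1=-h$ and $-e_1$ on the face $x_1=h$. This connected domain is piecewise $\MC^2$, and \eqref{CS} fails exactly on $\MV=\{0\}\times[-1,1]\times\{0\}$, where $d=\R e_1$.

In a weak solution $(Z_2,Z_3)=(z_2+W_2,z_3+W_3)$, and $Z_1$ solves the ESP for $z_1+W_1$ in the moving interval $[-h(Z_2,Z_3),h(Z_2,Z_3)]$. The latter problem has a unique solution, given by a nonanticipating formula, even if the endpoints meet \cite[Theorem 2.6]{BKR}. No time is spent in $\MV$, and by Theorem \ref{th:inward}(2) none is spent in $\partial G$. Thus the SDER is well posed.

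Next let $\chi(s)=\max(1-|s|,0)$, and let $L$ be the local time of $W_3$ at $0$. Put $Z_3=W_3$, solve $Z_2=W_2+\int\chi(Z_2)\,dL$, and define $Z_1$ as before. The additional push acts only on $\MV$, so this is a second element of $\Weak_0(\dV)[\MV]$. By Theorem \ref{th:sharp}, the submartingale problem of \cite{KR} is not well posed. On the other hand $d_{0+}=d$, and $T(x)\perp e_1$ on $\MV$. Hence $\hd=d$, and the problem with stable test functions is well posed.
\end{example}

\begin{remark}
The necessity statements above concern equality for all coefficients, and their proofs use degenerate ones. For a particular $b$ and $\sigma$ the two problems may agree under weaker conditions. For nonconvex $G$ we prove only that the inward condition is sufficient.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:p1}

\subsection{Weak Solutions Solve the Submartingale Problem}

\begin{proposition}\label{prop:easy}
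$\Weak_z(\hd)\subset\Sub_z(\MS(d))$.
\end{proposition}

\begin{proof}
Let $(Z,W)$ be a weak solution for $\hd$, and let $f\in\MS(d)$. By Lemma \ref{lem:basic}(3), $f$ is $\delta$-stable for $\hd$ for some $\delta>0$. Let $(t_k)$ be a deterministic partition of $[s,t]$, and write $\Delta_k$ for an increment over $[t_k,t_{k+1}]$.

Almost surely, once the mesh is small enough, each of $X,Y,Z$ oscillates by less than $\delta/4$ on every cell. The segment from $Z(t_k)+\Delta_kX$ to $Z(t_{k+1})$ has direction $\Delta_kY$, and all its points are then within $\delta$ of $Z(u)$ for every $u\in[t_k,t_{k+1}]$. By \eqref{hull} and stability, $f$ is nondecreasing along this segment. Therefore
\[
f(Z(t))-f(Z(s))\ge\sum_k\big[f(Z(t_k)+\Delta_kX)-f(Z(t_k))\big].
\]
Expand each term to second order. The process $X$ is a continuous semimartingale, $Z$ is continuous and adapted, and $D^2f$ is uniformly continuous. As in the proof of It\^o's formula, the sum therefore converges in probability, as the mesh tends to $0$, to
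\[
\int_s^t\ML f(Z)\,du+\int_s^t\lan\sigma^T\nabla f(Z),dW\ran.
\]
The last integrand is bounded, so $S^f$ is a submartingale. It remains one in the filtration generated by $Z$.
\end{proof}

\subsection{Construction of a Brownian Motion}

For the converse, fix $\Q\in\Sub_z(\MS(d))$ and pass to the usual augmentation of the canonical filtration. For $f\in\MS(d)$, the process $S^f$ is a continuous submartingale that is bounded on bounded time intervals. Let $S^f=M^f+A^f$ be its Doob--Meyer decomposition, with $A^f$ nondecreasing.

\begin{lemma}\label{lem:bracket}
For $f,g\in\MS(d)$,
\[
[M^f,M^g](t)=\int_0^t\lan\sigma^T\nabla f,\sigma^T\nabla g\ran(Z(u))\,du.
\]
\end{lemma}

\begin{proof}
Since $f+g\in\MS(d)$ and $M^{f+g}=M^f+M^g$, we may assume $f=g$. Put
\[
D(t)\doteq[M^f,M^f](t)-\int_0^t|\sigma^T\nabla f|^2(Z(u))\,du.
\]
For each nonzero integer $\lambda$, of either sign, $f_\lambda\doteq e^{\lambda f}/\lambda$ belongs to $\MS(d)$ by Lemma \ref{lem:basic}(1). It\^o's formula for the real semimartingale $f(Z)$ gives
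\[
dS^{f_\lambda}=e^{\lambda f(Z)}\big(dM^f+dA^f+\tfrac\lambda2\,dD\big).
\]
As $S^{f_\lambda}$ is a submartingale, $A^f+\frac\lambda2D$ is nondecreasing. Hence $|D|\le2A^f/|\lambda|$ for all such $\lambda$, and $D=0$.
\end{proof}

The next lemma is the classical representation of martingales as Brownian integrals (compare \cite[Theorem 3.4.2]{KS}), carried out for a countable family.

\begin{lemma}\label{lem:BM}
Let $g_1,g_2,\ldots\in\MS(d)$. On an extension of the probability space there is an $N$-dimensional Brownian motion $W$ such that $M^{g_j}=\int\lan\sigma^T\nabla g_j(Z),dW\ran$ for every $j$.
\end{lemma}

\begin{proof}
Write $M^j=M^{g_j}$ and $\xi_j=\sigma^T\nabla g_j(Z)$. We apply the Gram--Schmidt procedure to the predictable vectors $\xi_j$ and to the martingales simultaneously. Define recursively
\begin{align*}
\bar\xi_j&=\xi_j-\sum_{i<j}\lan\xi_j,\zeta_i\ran\zeta_i,&\zeta_j&=\kappa_j\bar\xi_j,\\
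\bar M^j&=M^j-\sum_{i<j}\int\lan\xi_j,\zeta_i\ran\,d\beta^i,&\beta^j&=\int\kappa_j\,d\bar M^j,
\end{align*}
where $\kappa_j=1/|\bar\xi_j|$ if $\bar\xi_j\ne0$ and $\kappa_j=0$ otherwise. Associate $M^j,\bar M^j,\beta^j$ with $\xi_j,\bar\xi_j,\zeta_j$, respectively. By Lemma \ref{lem:bracket} and induction, the covariation of any two of these martingales is the time integral of the inner product of the associated vectors. In particular $\beta^j$ is well defined.

At each time the nonzero $\zeta_j$ are orthonormal, and $\Pi\doteq\sum_j\zeta_j\zeta_j^T$ is the orthogonal projection onto the span of the $\xi_j$. Adjoin an independent $N$-dimensional Brownian motion $\tilde W$ and set
\[
W\doteq\sum_j\int\zeta_j\,d\beta^j+\int(I-\Pi)\,d\tilde W.
\]
The terms are orthogonal and $\sum_j|\zeta_j|^2\le N$, so the series converges in the space of continuous square integrable martingales. The covariation matrix of $W$ is $tI$, so $W$ is a Brownian motion. Finally $[M^j,W]=\int\Pi\xi_j\,du=\int\xi_j\,du$. It follows that $M^j-\int\lan\xi_j,dW\ran$ has zero quadratic variation.
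\end{proof}

\subsection{A Local Reflection Property}

The following lemma is proved in Appendix \ref{ap:test}.

\begin{lemma}\label{lem:linear}
If $p\in\ri\hd(x)^*$, then some $g\in\MS(d)$ satisfies $\nabla g=p$ in a neighborhood of $x$.
\end{lemma}

For each open ball $O$ with rational center and radius, consider the vectors $p$ such that $\nabla g=p$ on $O$ for some $g\in\MS(d)$, and choose a countable dense subset of them. This gives a sequence of triples $(O_j,p_j,g_j)$ with $g_j\in\MS(d)$ and $\nabla g_j=p_j$ on $O_j$. By Lemma \ref{lem:linear},
\begin{equation}\label{dense}
\{p_j:x\in O_j\}\text{ is a dense subset of }\hd(x)^*,\qquad x\in\R^J.
\end{equation}

The next lemma is deterministic. It does not assume that $\eta$ has finite variation.

\begin{lemma}\label{lem:glue}
Let $\phi,\eta\in\MC$. Suppose that, for every $j$, the function $\lan p_j,\eta\ran$ is nondecreasing on each interval on which $\phi$ stays in $O_j$. Then
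\[
\eta(t)-\eta(s)\in\conv\bigcup_{u\in[s,t]}\hd(\phi(u)),\qquad 0\le s<t.
\]
\end{lemma}

\begin{proof}
Fix $s<t$ and put $C_u=\hd(\phi(u))^*$. By duality it suffices to show that $\lan p,\eta\ran$ is nondecreasing on $[s,t]$ whenever $p\in C_u$ for all $u\in[s,t]$. Fix such a $p$.

Call $q$ \emph{good at $u$} if $\lan q,\eta\ran$ is nondecreasing on a neighborhood of $u$ in $[s,t]$. The elements of $C_u$ that are good at $u$ form a convex cone, which is dense in $C_u$ by \eqref{dense}. Hence all of $\ri C_u$ is good at $u$. If $q\in\ri C_u$, then $p=(p+q)-q$ is a difference of two good vectors. By compactness, $\lan p,\eta\ran$ has finite variation on $[s,t]$. Let $\mu$ be its Stieltjes measure and $\mu^-$ the negative part of $\mu$.

On the relatively open set $I_j=\{u\in[s,t]:\phi(u)\in O_j\}$, the function $\lan p_j,\eta\ran$ defines a locally finite positive measure $\nu_j$. Let $I_{j,m}$ be the relatively open set of $u\in I_j$ at which $p+p_j/m$ is good. On $I_{j,m}$ we have $\mu+\nu_j/m\ge0$, and so $\mu^-\le\nu_j/m$. It follows that $\mu^-(\bigcap_mI_{j,m})=0$ for each $j$.

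These countably many null sets cover $[s,t]$. Indeed, given $u$, \eqref{dense} provides $j$ with $u\in I_j$ and $p_j\in\ri C_u$, and then $p+p_j/m\in\ri C_u$ for all $m$. Thus $\mu^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Lemma \ref{lem:BM} to the functions $g_j$ just chosen, and define $X$ and $Y$ by \eqref{XY}. The continuous local martingale $M^{g_j}-\lan p_j,\int\sigma(Z)\,dW\ran$ has constant quadratic variation on every interval on which $Z$ stays in $O_j$. Almost surely it is therefore constant on all these intervals \cite[Proposition IV.1.13]{RY}. On $O_j$ the function $g_j$ is affine and $\ML g_j=\lan p_j,b\ran$. Hence, for any such interval $[s,t]$,
\[
\lan p_j,Y(t)-Y(s)\ran=A^{g_j}(t)-A^{g_j}(s)\ge0.
\]
By Lemma \ref{lem:glue}, $(Z,W)$ is a weak solution for $\hd$. Together with Proposition \ref{prop:easy}, this proves the first assertion.

For the second, sufficiency is now clear. If $\hd\ne d$, choose $v\in\hd(x)\setminus d(x)$. Remark \ref{rem:const} gives an element of $\Sub_x(\MS(d))$ that is not in $\Weak_x(d)$.
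\end{proof}

\section{Proof of Theorem \ref{th:chains}}\label{sec:p2}

A function that is $2\delta$-stable and constant outside $B_{1/\delta}(0)$ does not decrease at either kind of step. Thus
\begin{equation}\label{mono}
\text{each }f\in\MS(d)\text{ is nondecreasing along $\delta$-chains for all small }\delta.
\end{equation}

\subsection{The Enlarged Cones}

\begin{proof}[Proof of (1)]
If the chain condition holds, then \eqref{mono} gives $f(x+tv)\ge f(x)$ for each $f\in\MS(d)$ and all small $t>0$. Hence $v\in\hd(x)$.

Conversely, let $v\in\hd(x)$, $\delta>0$ and $t|v|<\delta/2$. Suppose that $y=x+tv$ is not in the closure of $R=R_\delta(x)$. Choose $0<r<\delta/4$ with $2r<\dist(y,R)$, and a smooth probability density $\theta$ supported in $B_r(0)$. Put
\[
A=R+B_r(0),\qquad f=\ind_A*\theta.
\]
Then $f(x)=1$ and $f(y)=0$. The set $\{|w|>1/\delta\}$ is either disjoint from $R$ or contained in it, so $f\in\MD$.

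We claim that $f$ is $\delta/2$-stable. Let $|w-x'|<\delta/2$, and let $v'\in d(x')$ with $|v'|<\delta$. Suppose that $|h|<r$ and $w-h\in A$, say $w-h\in B_r(w_0)$ with $w_0\in R$. Then $|w_0-x'|<\delta$, so the step from $w_0$ to $w_0+v'$ is a push. Therefore $w_0+v'\in R$ and $w+v'-h\in A$. Integrating in $h$ gives $f(w+v')\ge f(w)$, and the claim follows.

By Lemma \ref{lem:basic}(3), $f$ is also $\delta/2$-stable for $\hd$. It is therefore nondecreasing on the segment from $x$ to $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Let $v\in\hd(x)$ and $r>0$. Since $x$ is not recurrent, for all small $\delta<r$ every $\delta$-chain from $x$ that ends in $B_\delta(x)$ stays in $B_r(x)$. For small $\delta$ its steps are then pushes, and they lie in $d_{2r}(x)$. By (1), $tv\in d_{2r}(x)$ for small $t>0$. Hence $\hd(x)\subset d_{0+}(x)$. The reverse inclusion is in Lemma \ref{lem:basic}(2).
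\end{proof}

\subsection{Absence of Recurrence}

\begin{proof}[Proof of (3)]
Suppose that $x$ is recurrent. The defining property then holds for every small $r>0$. For small $\delta<r/2$, take a $\delta$-chain that leaves $B_r(x)$ and ends at $y'\in B_\delta(x)$. Let $y$ be its last point outside $B_r(x)$. All the steps after $y$ are pushes, and the first of them is nonzero. Hence
\[
\dist(y,\partial G)<\delta,\qquad r\le|y-x|<r+\delta,\qquad y'-y\in d_{2r}(x).
\]
Letting $\delta\to0$ gives $y_r\in\partial G$ with $|y_r-x|=r$ and $x-y_r\in d_{2r}(x)$. Any limit point of $(y_r-x)/r$ as $r\to0$ is a unit vector in $T(x)\cap(-d_{0+}(x))$. This proves the first criterion.

Now suppose that the extended Skorokhod map is Lipschitz with constant $K$. Let $y_0,\dots,y_n$ be a $\delta$-chain from $x$ made of nonzero pushes, with associated points $x_k\in\partial G$, and put $x_0=x$. Define $Z=x_k$ and $Y=y_k-x$ on $[k/n,(k+1)/n)$ for $0\le k\le n$, and keep both constant afterwards. Then $(Z,Y)$ solves the c\`adl\`ag ESP for $X=Z-Y$, and $|X-x|<2\delta$. Comparison with the constant solution gives $|x_k-x|\le2K\delta$, so $|y_k-x|\le(2K+2)\delta$. For small $\delta$ a chain from $x$ thus never reaches a passage through infinity, and the bound holds for all $\delta$-chains from $x$. Hence $x$ is not recurrent.
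\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:p3}

In this section, chains, strictness and stability refer to $\dV$. Since $\MV$ is closed and $d$ is pointed off $\MV$, we have $(\dV)_{0+}=\dV$. By Theorem \ref{th:chains}(3), the tangent cone condition in the statement therefore implies (b).

\begin{proof}[(b) implies (a)]
By Theorem \ref{th:chains}(2), $\dV$ equals its own enlargement. So $\Sub_z(\MS(\dV))=\Weak_z(\dV)$ by Theorem \ref{th:main}. Since $\MS(\dV)\subset\MH$, it remains to show that under any law in this set, $S^f$ is a submartingale for each $f\in\MH$.

The support $K$ of $\nabla f$ is compact and disjoint from $\MV$. For $x\in K$, the gradients at $x$ of stable functions are dense in $d(x)^*$, so one of these functions is strict at $x$. By Lemma \ref{lem:strict} it is strict near $x$. A finite sum $\psi$ of such functions is stable and is strict on $K$. For $\ve>0$, the function $f+\ve\psi$ is strict on $K$, and off $K$ its gradient is $\ve\nabla\psi$. By Lemma \ref{lem:strict} it is stable. Hence $S^f+\ve S^\psi$ is a submartingale, and we let $\ve\to0$.
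\end{proof}

\begin{proof}[(a) implies (c)]
Let $x\in\partial G\setminus\MV$. By Remark \ref{rem:const}, the convex cone $\{\nabla f(x):f\in\MH\}$ has dual $d(x)$. It is thus dense in $d(x)^*$, and meets the interior of $d(x)^*$.
\end{proof}

\begin{proof}[(c) implies (b)]
Strictness is an open condition. So there are $f_1,f_2,\ldots\in\MH$ such that at each point outside $\MV$ at least one of them is strict. Each $f_k$ is locally constant near the compact subset $\MV_\infty=\MV\cup\{\infty\}$ of the one-point compactification of $\R^J$. Hence $(f_1,\dots,f_k)$ takes a finite number $m_k$ of values on $\MV_\infty$, and $m_k$ is nondecreasing in $k$.

Choose $c_k>0$ with $c_k\|f_k\|_{\MC^2}\le2^{-k}/m_k$, and put $\psi=\sum_kc_kf_k$. This function is $\MC^2$, continuous at $\infty$, and strict outside $\MV$. For each $k$, the compact set $\psi(\MV_\infty)$ is covered by $m_k$ intervals of length $2^{1-k}/m_k$. It therefore has Lebesgue measure zero.

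Fix $x\in\partial G\setminus\MV$. By adding to $\psi$ a small multiple of a bump function supported near $x$, we may assume that $\psi(x)\notin\psi(\MV_\infty)$. By Lemma \ref{lem:strict} this preserves strictness. Choose a compact interval $I$, disjoint from $\psi(\MV_\infty)$, with $\psi(x)$ in its interior. Choose a smooth nondecreasing $\varphi$ with $\varphi'(\psi(x))>0$ and $\varphi'=0$ off $I$. The set $\psi^{-1}(I)$ is a compact subset of $\R^J\setminus\MV$. By Lemma \ref{lem:strict}, $f=\varphi\circ\psi$ is a stable element of $\MD$, and it is strict at $x$.

By Lemma \ref{lem:strict} again, there is $c>0$ such that, for small $r$ and $\delta$, every push $v$ that starts in $B_r(x)$ increases $f$ by at least $c|v|$. Together with \eqref{mono}, this shows that a $\delta$-chain from $x$ that leaves $B_r(x)$ ends in $\{f\ge f(x)+cr\}$. For small $\delta$ this set misses $B_\delta(x)$. Hence $x$ is not recurrent.
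\end{proof}

\begin{proof}[Conditions (d) and (e)]
Let $\MV=\emptyset$. Clearly (a) implies (d). If (d) holds, Remark \ref{rem:const} gives $\{\nabla f(x):f\in\MK\}^*=d(x)$ for all $x\in\bar G$. Then $\MK\subset\MH$, the same identity holds for $\MH$, and (c) follows as above.

Suppose in addition that $G$ is bounded. Under (c), a finite sum $\psi\in\MH$ is strict on all of $\partial G$. By Lemma \ref{lem:strict}, $(\psi\circ\gamma)'\ge c|\gamma'|$ along any curve as in (e). Since $\psi$ is bounded, (e) follows.

Conversely, let $x\in\partial G$ be recurrent, with radius $r$. For small $\delta$, chains from $x$ stay within $2\delta$ of $\partial G$, so they consist of pushes. Join the points of a returning chain by segments and parametrize by arc length. This gives a curve $\gamma_\delta$ of length $\ell_\delta\ge r$ from $x$ to $B_\delta(x)$, with $\gamma_\delta'\in d_{2\delta}(\gamma_\delta)$ almost everywhere. Along a sequence $\delta\to0$ we have $\ell_\delta\to\ell\in[r,\infty]$, and $\gamma_\delta$ converges locally uniformly to a $1$-Lipschitz curve $\gamma:[0,\ell)\to\partial G$.

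At each point of differentiability, $\gamma'\in d_{0+}(\gamma)=d(\gamma)$. By Lemma \ref{lem:strict} and compactness, there are $c,\rho>0$ such that each $y\in\partial G$ admits a unit vector $q$ with $\lan q,v\ran\ge c|v|$ on $d_\rho(y)$. With $y=\gamma(u)$ this gives $\lan q,\gamma_\delta'\ran\ge c$ near $u$ for small $\delta$. Hence $|\gamma'|\ge c$ almost everywhere. If $\ell=\infty$, then $\gamma$ violates (e). If $\ell<\infty$, then $\gamma$ is a closed loop, and its periodic extension violates (e). Thus (e) implies (b).
\end{proof}

\section{Proof of Theorem \ref{th:inward}}\label{sec:p4}

\subsection{The Reflection Property on $\MV$}

By Theorem \ref{th:sharp}(a), $\Sub_z(\MH)[\MV]=\Weak_z(\dV)[\MV]$, and this set contains $\Weak_z(d)[\MV]$. We must examine the reverse inclusion.

\begin{proof}[Sufficiency in (1)]
Let $(Z,W)$ be a weak solution for $\dV$ that spends no time in $\MV$. Fix $s<t$, and let $C=\conv\bigcup_{u\in[s,t]}d(Z(u))$, a random closed convex cone. For $h>0$ put $\iota_0=s$ and
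\[
\varrho_k=\inf\{u\ge\iota_{k-1}:Z(u)\in\MV\}\wedge t,\qquad\iota_k=(\varrho_k+h)\wedge t.
\]
These stopping times reach $t$ after finitely many steps. Since $Z$ avoids $\MV$ on $[\iota_{k-1},\varrho_k)$, continuity gives $Y(\varrho_k)-Y(\iota_{k-1})\in C$. If $\varrho_k<t$, then $Z(\varrho_k)\in\MV$. By \eqref{inward} and uniform continuity, $Z(\iota_k)-Z(\varrho_k)\in C$ for all $k$ once $h$ is small enough, depending on the path. With $E_h=\bigcup_k(\varrho_k,\iota_k]$, summation gives
\[
Y(t)-Y(s)+\int_s^t\ind_{E_h}(u)\,dX(u)\in C.
\]
The set $E_h$ lies within distance $h$ of the compact null set $\{u\in[s,t]:Z(u)\in\MV\}$. Its measure thus tends to $0$ almost surely, and the integral tends to $0$ in probability. Passing to a subsequence, $Y(t)-Y(s)\in C$ almost surely. This holds for all rational $s<t$ simultaneously. Approximating a general interval from inside gives \eqref{hull} for $d$.
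\end{proof}

\begin{proof}[Necessity in (1)]
Let $G$ be convex and suppose that the inward condition fails. Since the cones are closed, there are $x\in\MV$ and $y\in G$ with $v=y-x\notin d(x)$. The segment $(x,y]$ lies in $G$. Take $b=0$. Let the first column of $\sigma$ equal $v$ on $[x,y)$, and let all other entries and values of $\sigma$ be zero.

Let $U$ be the absolute value of a Brownian motion started at $0$ and stopped at $\pm1$. By Tanaka's formula, $Z=x+Uv$ is a weak solution for $\dV$, with $Y$ equal to $v$ times the local time at $0$. It spends no time in $\partial G$.

Suppose that a weak solution for $d$ had the same law, and write it again as $x+Uv$. Then $X=x+\beta v$ for a martingale $\beta$ starting at $0$. Since $x$ is the only boundary point visited, $(U-\beta)v=Y\in d(x)$. As $v\notin d(x)$, this forces $U\le\beta$. Hence $\E U(t)=0$, which is false.
\end{proof}

\subsection{A Boundary Property}

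Part (2) follows at once from the next proposition. For piecewise smooth domains and uniformly elliptic coefficients, the absence of occupation time on the boundary is due to \cite[Proposition 6.1]{KR14}.

\begin{proposition}
Let $d$ be pointed outside the closed set $\MV$, and let $(Z,W)$ be a weak solution for $d$. Almost surely, for almost every $t$ with $Z(t)\in\partial G\setminus\MV$, the range of $\sigma(Z(t))$ is contained in $T(Z(t))$.
\end{proposition}

\begin{proof}
Fix $t_0<\infty$. We work with the measure $dt\otimes\PP$ on the set
\[
A=\{(t,\omega):t\le t_0,\ Z(t)\in\partial G\setminus\MV\}.
\]
Put $\Sigma(t)=\sigma(Z(t))$ and $\xi_h(t)=h^{-1/2}(W(t+h)-W(t))$. We first show that, as $h\downarrow0$,
\begin{equation}\label{blow}
h^{-1/2}(Z(t+h)-Z(t))-\Sigma(t)\xi_h(t)\to0\quad\text{in measure on }A.
\end{equation}

If $Z(t)\notin\MV$, apply Lemma \ref{lem:strict} to a linear function $\lan p,\cdot\ran$ that is strict at $Z(t)$. By \eqref{hull}, $c|Y(u')-Y(u)|\le\lan p,Y(u')-Y(u)\ran$ for $u<u'$ near $t$. Thus $Y$ has finite variation near $t$, as in \cite[Theorem 1.3]{Ram}. It is therefore differentiable almost everywhere on $A$, and does not contribute to \eqref{blow}.

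To treat $X$ we may assume by localization that $b$ and $\sigma$ are bounded. The drift contributes $O(h^{1/2})$. The remaining term satisfies
\[
\E\int_0^{t_0}\Big|h^{-1/2}\int_t^{t+h}(\Sigma(u)-\Sigma(t))\,dW(u)\Big|^2dt
=\frac1h\int_0^h\E\int_0^{t_0}|\Sigma(t+u)-\Sigma(t)|^2\,dt\,du.
\]
This tends to $0$ by continuity of translations in $L^2$, which proves \eqref{blow}.

Continuity of translations also gives $\ind_{\partial G}(Z(t+h))\to1$ in measure on $A$. Therefore
\[
\dist\big(\Sigma(t)\xi_h(t),\,h^{-1/2}(\partial G-Z(t))\big)\to0\quad\text{in measure on }A.
\]
The vector $\xi_h(t)$ is standard Gaussian and independent of $Z(t)$. We may thus replace it by a single standard Gaussian vector $\xi$ on a product space. Along a subsequence the convergence then holds almost everywhere. Hence, for almost every $(t,\omega)\in A$, we have $\Sigma(t)\xi\in T(Z(t))$ for almost every $\xi$. Since $T(Z(t))$ is closed, this holds for every $\xi$.
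\end{proof}

\appendix

\section{Construction of Test Functions}\label{ap:test}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
We may assume $p\ne0$. Let $P=\{\nabla f(x):f\in\MS(d)\}$, let $E$ be its linear span, and let $k=\dim E$. By Lemma \ref{lem:basic}(2), $p\in\ri P$. Let $q_1,\dots,q_k$ be the vertices of a small simplex with barycenter $p$ in the hyperplane $p+(E\cap p^\perp)$ of $E$. They form a basis of $E$ contained in $P$. Choose $f_i\in\MS(d)$ with $f_i(x)=0$ and $\nabla f_i(x)=q_i$, and put $F=(f_1,\dots,f_k)$.

The subspace $E^\perp$ is contained in $\hd(x)$. By Lemma \ref{lem:basic}(3), $\nabla f_i(y)\in E$ for all $y$ near $x$. With $\pi$ the orthogonal projection onto $E$, it follows that $F(y)=F(x+\pi(y-x))$ near $x$. By the inverse function theorem, $e\mapsto F(x+e)$ is a $\MC^2$ diffeomorphism between neighborhoods of $0$ in $E$ and in $\R^k$. Since $p\in E$, there is a $\MC^2$ function $\Phi$ near $0\in\R^k$ with
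\[
\Phi(F(y))=\lan p,y-x\ran\quad\text{for $y$ near $x$}.
\]
It satisfies $\Phi(0)=0$ and $\nabla\Phi(0)=c\doteq(1/k,\dots,1/k)$.

Let $\chi\in\MC^\infty_c(\R^k)$ equal $1$ near $0$. For small $\ve>0$ define
\[
\Psi(w)=\lan c,w\ran+\chi(w/\ve)\big(\Phi(w)-\lan c,w\ran\big),\qquad w\in\R^k.
\]
Then $\sup|\nabla\Psi-c|=O(\ve)$, so all first partial derivatives of $\Psi$ are positive when $\ve$ is small. By Lemma \ref{lem:basic}(1), $g=\Psi\circ F$ belongs to $\MS(d)$. Near $x$ we have $g(y)=\lan p,y-x\ran$.
\end{proof}

\section{A Measurability Property}\label{ap:meas}

Let $\MK\subset\MD$ and let $F$ be closed. Suppose that $\Sub_z(\MK)[F]=\{\Q_z\}$ for each $z\in\bar G$. We show that $z\mapsto\Q_z$ is Borel.

For each $m$, the functions in $\MK$ that are constant outside $B_m(0)$ form a separable set in the $\MC^2$ norm. On this set $S^f(t)$ depends continuously on $f$, uniformly in the path. The submartingale condition therefore reduces to countably many inequalities $\E^{\Q}[(S^f(t)-S^f(s))\ind_A]\ge0$, with $s<t$ rational and $A$ in a countable algebra generating the past up to time $s$. These and the remaining conditions are Borel in $(z,\Q)$. Thus $z\mapsto\Q_z$ has a Borel graph, and a map between Polish spaces with a Borel graph is Borel \cite[Theorem 14.12]{Kec}.

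\end{document}
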